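\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\onevec}{\mathbf{1}}

\begin{document}
\title{Sparsification by Effective Resistances from Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Spielman and Srivastava that
$O(n\log n/\epsilon^2)$ edges, sampled according to effective resistance, form a
$(1\pm\epsilon)$ spectral sparsifier of any weighted graph on $n$ vertices. We analyze
their sampling procedure unchanged, and show that $3n\ln(4n)/\epsilon^2$ samples suffice
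for all $n\ge2$ and $0<\epsilon\le1$.

The proof rests on the fact that for a symmetric matrix $M$, a unit vector $u$ and $t\ge0$,
\begin{equation}\label{key}
u^T\exp(M+tuu^T)\,u\;\le\;\ee^t\,u^T\exp(M)\,u,
\end{equation}
which follows by multiplying out the left side and applying Jensen's inequality for real
numbers. Given (\ref{key}), one three-line calculation controls both ends of the spectrum.
No matrix concentration theorem is quoted, and no use is made of symmetrization,
exchangeable pairs, the Golden--Thompson inequality or Lieb's theorem.
\end{abstract}

\section{Introduction}
A spectral sparsifier of a graph $G$ is a reweighted subgraph $H$ that has few edges and
nearly the same Laplacian quadratic form. The notion is due to Spielman and
Teng~\cite{st}, and strengthens the cut sparsifiers of Bencz\'ur and Karger~\cite{bk}.
Spielman and Srivastava~\cite{ss} discovered that one can be found by drawing
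$O(n\log n/\epsilon^2)$ independent edges, with probabilities determined by their
effective resistances.

Their analysis has an easy half and a hard half. The easy half is a change of variables,
after which one must show that a sum of independent random rank-one projections is close
to a multiple of the identity. The hard half is to show this. In~\cite{ss} it is delegated
to an inequality of Rudelson and Vershynin~\cite{rud,rv}, and in current treatments such
as~\cite{notes} to Tropp's matrix Chernoff bound~\cite{tropp}.

In this note we prove the hard half from scratch in about a page. The saving comes from
the rank of the summands. When a power of $M+tuu^T$ is multiplied out between $u^T$ and
$u$, every term breaks into a product of numbers, and these numbers are moments of a
single scalar random variable. So the order of the matrix factors, which is the usual
source of difficulty, causes no trouble.

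\subsection{Our Results}
Let $G=(V,E,w)$ be a connected graph with $n\ge2$ vertices and positive weights, and let
$R_e$ be the effective resistance of the edge $e$. The procedure of~\cite{ss} is the
following.
\begin{center}
\begin{tabular}[c]{p{6in}}
\hline
$H=\textbf{Sparsify}(G,q)$\\
Set $p_e=w_eR_e/\sum_f w_fR_f$, and draw independent edges $e_1,\dots,e_q$ from the
distribution $p$. Starting with all weights zero, for each $i$ raise the weight of $e_i$
in $H$ by $w_{e_i}/(qp_{e_i})$.\\
\hline
\end{tabular}
\end{center}

\begin{thm}\label{main}
Let $0<\epsilon\le1$, and let $L$ and $\tilde L$ be the Laplacians of $G$ and
$H=\mathbf{Sparsify}(G,q)$. Then
\begin{equation}\label{approx}
\forall x\in\R^V\quad (1-\epsilon)x^TLx\le x^T\tilde Lx\le(1+\epsilon)x^TLx,
\end{equation}
except with probability at most
\[ 2(n-1)\exp\left(-\frac{\epsilon^2q}{3(n-1)}\right).\]
In particular, (\ref{approx}) holds with probability at least $1/2$ whenever
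$q\ge3n\ln(4n)/\epsilon^2$.
\end{thm}

The main theorem of~\cite{ss} (Theorem~1 there) asserts (\ref{approx}) with probability at
least $1/2$ when $n$ is sufficiently large, $1/\sqrt n<\epsilon\le1$ and
$q=9C^2n\log n/\epsilon^2$, with $C$ the constant of Rudelson and Vershynin.
Theorem~\ref{main} contains that statement, including its constant.\footnote{The
constant $C$ satisfies
$\E\|\frac1q\sum_{i\le q}y_iy_i^T-\E yy^T\|\le CK\sqrt{(\log q)/q}$ for independent copies
$y_i$ of a vector $y$ with $\|y\|\le K$ and $\|\E yy^T\|\le1$ \cite[Lemma~5]{ss}. Take
$q=2$ and $y$ uniform on $\{0,\sqrt2\}\subset\R$. The left side is $1/2$, so
$C^2\log2\ge1/4$. Hence $9C^2\log n\ge\frac94\log_2n>3.2\ln n$, which exceeds $3\ln(4n)$
for large $n$.}
The bound in Theorem~\ref{main} is already known, as it follows from~\cite{tropp}. Our
contribution is the proof, which needs only calculus, the spectral and Courant--Fischer
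theorems, and the scalar inequalities of Jensen and Markov.

Section~2 recalls the change of variables. Section~3 proves Theorem~\ref{main}, and ends
with the version for approximate resistances (Corollary~\ref{rough}). That version is the
one needed to sparsify in nearly-linear time using the resistance estimates
of~\cite[Theorem~2]{ss}, a separate result that we do not revisit. Section~4 shows that the
same proof works when each edge is kept or dropped by its own coin toss.

\subsection{Related Work}
The inequality used in~\cite{ss} is proved by symmetrization and the noncommutative
Khintchine inequality~\cite{rud,rv}. Tropp~\cite{elem} gave an elementary version of this
route, which combines a GM--AM trace inequality, a moment recursion for sums with random
signs, and symmetrization. Ahlswede and Winter~\cite{aw} introduced the function
$F(t)=\E\Tr\exp(tA)$ as a way to control the eigenvalues of a random matrix $A$, and we use
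it as they do. They and Oliveira~\cite{oli} estimate $F$ with the Golden--Thompson
inequality, while Tropp~\cite{tropp} uses Lieb's concavity theorem.

The closest earlier argument, and the simplest complete route to Theorem~\ref{main} that
we know of in the literature, is that of Mackey, Jordan, Chen, Farrell and
Tropp~\cite[Theorem~4.1]{mjcft}, which extends work of Chatterjee~\cite{cha}. It also
avoids Golden--Thompson and Lieb, and we take from it the plan of bounding $F'$ and
integrating. To bound $F'$, they center the sum, build an exchangeable pair by resampling,
and antisymmetrize. They then apply a mean value trace inequality, derived from the
generalized Klein inequality. This leaves a matrix-valued conditional variance, which in
the present application must be computed and bounded in terms of the sum itself. Here
these steps are replaced by deleting one sample and applying (\ref{key}), which compares
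$F'$ directly with a multiple of $F$. The price is generality: the methods above handle
much wider classes of random matrices, whereas we use that the summands have rank one and
that the mean of the sum is a multiple of the identity.

Deleting one rank-one summand is a standard device in random matrix theory. In dimension
one, our calculation becomes the size-bias argument for Chernoff bounds; see Ghosh and
Goldstein~\cite{gg} and Arratia and Baxendale~\cite{ab}.

Inequality (\ref{key}) also has known relatives, and we claim no priority for it.
Integrating it in $t$ gives the Golden--Thompson inequality for the pair $M$, $tuu^T$.
Kumar and Meka~\cite{km} recently derived Golden--Thompson in general by shifting to
positive semidefinite matrices and comparing Taylor coefficients, and our proof of
(\ref{key}) has the same outline. Their comparison is a noncommutative binomial theorem,
of which (\ref{powers}) below is a differentiated rank-one form. Their theorem takes much
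more work, because the term-by-term bounds studied by Ando, Hiai and Okubo~\cite{aho} are
false for general matrices~\cite{ple}. In rank one, comparing term by term is enough.

\section{Preliminaries}
\subsection{The Laplacian and Effective Resistances}
For an edge $e$ with endpoints $a$ and $b$, let $b_e=\chi_a-\chi_b\in\R^V$ be the difference
of their indicator vectors, so that $L=\sum_ew_eb_eb_e^T$. Both $L$ and $\tilde L$ vanish on
the all-ones vector $\onevec$, so we regard them as operators on $\onevec^\perp$, which we
identify with $\R^d$ for $d=n-1$. On this space $L$ is positive definite, because $G$ is
connected. A unit current between the endpoints of $e$ sets up the potentials
$L^{-1}b_e$, and so $R_e=b_e^TL^{-1}b_e$.

Following~\cite{ss,bss}, put $v_e=\sqrt{w_e}\,L^{-1/2}b_e$. Then
\begin{equation}\label{iso}
\sum_ev_ev_e^T=I,\qquad \|v_e\|^2=w_eR_e,\qquad \sum_ew_eR_e=\Tr I=d.
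\end{equation}
If $H$ has weights $\tilde w_e$, the substitution $x=L^{-1/2}y$ shows that (\ref{approx})
holds exactly when all the eigenvalues of
\begin{equation}\label{normalized}
L^{-1/2}\tilde LL^{-1/2}=\sum_e\frac{\tilde w_e}{w_e}\,v_ev_e^T
\end{equation}
lie in $[1-\epsilon,1+\epsilon]$.

\subsection{The Matrix Exponential}
Let $M$ be symmetric, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. The matrix
$\exp(M)=\sum_{k\ge0}M^k/k!$ has the same eigenvectors, with eigenvalues $\ee^{\lambda_i}$.
Hence it is positive definite, $\exp(M+cI)=\ee^c\exp(M)$, and the derivative of $\exp(tM)$
in $t$ is $M\exp(tM)$.

By the Courant--Fischer formula
$\lambda_i=\max_{\dim S=i}\min_{x\in S,\|x\|=1}x^TMx$, adding $uu^T$ to $M$ does not
decrease any $\lambda_i$. Therefore
\begin{equation}\label{mono}
\Tr\exp(tM)\le\Tr\exp\bigl(t(M+uu^T)\bigr)\quad\textrm{for $t\ge0$,}
\end{equation}
and the inequality is reversed for $t\le0$.

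\section{The Main Result}
We begin with (\ref{key}).

\begin{lem}[Rank-One Update]\label{update}
If $M$ is symmetric and $\|u\|\le1$, then
\[ u^T\exp(M+tuu^T)\,u\le\ee^t\,u^T\exp(M)\,u\quad\textrm{for $t\ge0$,}\]
and the inequality is reversed for $t\le0$.
\end{lem}
\begin{proof}
Suppose first that $t\ge0$ and $\|u\|=1$. Replacing $M$ by $M+cI$ multiplies both sides by
$\ee^c$, so we may assume that $M$ is positive semidefinite. Let $z_1,\dots,z_d$ be
orthonormal eigenvectors of $M$, and let $X\ge0$ be the random variable that equals
$\lambda_i$ with probability $(u^Tz_i)^2$. Then $m_a:=u^TM^au=\E X^a$. Jensen's inequality
gives $m_a\le m_s^{a/s}$ for $0<a\le s$, and $m_0=1$, so
\[ m_{a_0}m_{a_1}\cdots m_{a_j}\le m_{a_0+a_1+\dots+a_j}\]
for all nonnegative integers $a_0,\dots,a_j$.

Now multiply out $u^T(M+tuu^T)^ku$. Each of the $\binom kj$ terms in which $tuu^T$ is
chosen $j$ times has the form
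\[ t^j\,(u^TM^{a_0}u)(u^TM^{a_1}u)\cdots(u^TM^{a_j}u)\quad\textrm{with }a_0+\dots+a_j=k-j,\]
and so is at most $t^jm_{k-j}$. Thus
\begin{equation}\label{powers}
u^T(M+tuu^T)^ku\le\sum_{j=0}^k\binom kjt^jm_{k-j}=u^T(M+tI)^ku.
\end{equation}
Dividing by $k!$ and summing over $k$ proves the claim in this case.

If $t\ge0$ and $0<\|u\|<1$, apply this case to $u/\|u\|$ and $t\|u\|^2\le t$; if $u=0$ there
is nothing to prove. Finally, if $t\le0$, apply the result with $M+tuu^T$ and $-t$ in place
of $M$ and $t$.
\end{proof}

The next lemma says that the exponential moments of a typical eigenvalue of our random sum
are at most those of a Poisson variable with the same mean.

\begin{lem}[Poisson Bound]\label{poisson}
Let $u_1,\dots,u_q$ be independent copies of a random vector $u\in\R^d$ that takes finitely
many values and satisfies $\|u\|\le1$ and $q\,\E uu^T=\mu I$. Let $A=\sum_iu_iu_i^T$. Then
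\begin{equation}\label{mgf}
\E\Tr\exp(tA)\le d\exp\bigl(\mu(\ee^t-1)\bigr)\quad\textrm{for all $t\in\R$.}
\end{equation}
\end{lem}
\begin{proof}
Call the left side $F(t)$. The expectation is a finite sum, so
\[ F'(t)=\E\Tr\bigl(A\exp(tA)\bigr)=\sum_{i=1}^q\E\,u_i^T\exp(tA)u_i
=q\,\E\,u_q^T\exp(tA)u_q,\]
the last step by symmetry. Write $A=B+u_qu_q^T$, where $B$ is the sum of the other $q-1$
terms. For $t\ge0$,
\begin{align*}
F'(t)&\le q\,\ee^t\,\E\,u_q^T\exp(tB)u_q
 &&\textrm{by Lemma~\ref{update} with $M=tB$}\\
&=\mu\,\ee^t\,\E\Tr\exp(tB)
 &&\textrm{as $u_q$ is independent of $B$ and $q\,\E u_qu_q^T=\mu I$}\\
&\le\mu\,\ee^t\,F(t)
 &&\textrm{by (\ref{mono}).}
\end{align*}
For $t\le0$ both inequalities are reversed. So $\ln F(t)-\mu\ee^t$ is nondecreasing for
$t\le0$ and nonincreasing for $t\ge0$. It is therefore at most its value at $t=0$, which is
$\ln d-\mu$.
\end{proof}

What remains is the usual last step of a Chernoff bound.

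\begin{proof}[Proof of Theorem~\ref{main}]
By (\ref{iso}), $p_e=\|v_e\|^2/d$. Hence the vectors $u_i=v_{e_i}/\sqrt{dp_{e_i}}$ are
independent and identically distributed unit vectors with $\E u_iu_i^T=I/d$, and
Lemma~\ref{poisson} applies with $\mu=q/d$. The matrix (\ref{normalized}) equals
\[ \sum_{i=1}^q\frac{v_{e_i}v_{e_i}^T}{qp_{e_i}}=\frac A\mu,\]
so (\ref{approx}) holds unless $A$ has an eigenvalue outside
$[(1-\epsilon)\mu,(1+\epsilon)\mu]$.

Every eigenvalue $\lambda$ of $A$ satisfies $\ee^{t\lambda}\le\Tr\exp(tA)$. Markov's
inequality and (\ref{mgf}), with $t=\ln(1+\epsilon)$ and $t=-\epsilon$ respectively, give
\begin{align*}
\P[\lambda_{\max}(A)\ge(1+\epsilon)\mu]
&\le d\exp\bigl(\mu[\epsilon-(1+\epsilon)\ln(1+\epsilon)]\bigr)
\le d\exp(-\mu\epsilon^2/3),\\
\P[\lambda_{\min}(A)\le(1-\epsilon)\mu]
&\le d\exp\bigl(\mu[\ee^{-\epsilon}-1+\epsilon(1-\epsilon)]\bigr)
\le d\exp(-\mu\epsilon^2/2).
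\end{align*}
Here we used the Taylor estimates
$(1+\epsilon)\ln(1+\epsilon)\ge\epsilon+\epsilon^2/2-\epsilon^3/6$ and
$\ee^{-\epsilon}\le1-\epsilon+\epsilon^2/2$, and $\epsilon\le1$. The two probabilities add up
to at most $2d\exp(-\mu\epsilon^2/3)$, as claimed.
\end{proof}

As in~\cite[Corollary~6]{ss}, the resistances need only be known roughly.

\begin{cor}\label{rough}
Let $0<\epsilon\le1$ and $\alpha\ge1$. Run $\mathbf{Sparsify}$ with estimates $Z_e$ in place
of $R_e$, where $Z_e\ge R_e/\alpha$ and $\sum_ew_eZ_e\le\alpha\sum_ew_eR_e$. Then
(\ref{approx}) fails with probability at most $2d\exp(-\epsilon^2q/(3\alpha^2d))$.
\end{cor}
\begin{proof}
The sampling probabilities now satisfy $p_e\ge\|v_e\|^2/(\alpha^2d)$. So the vectors
$u_i=v_{e_i}/\sqrt{\alpha^2dp_{e_i}}$ have norm at most $1$, and
$\E u_iu_i^T=I/(\alpha^2d)$. With $\mu=q/(\alpha^2d)$, the matrix (\ref{normalized}) is again
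$A/\mu$, and the rest of the proof of Theorem~\ref{main} is unchanged.
\end{proof}

\section{An Additional Sampling Scheme}
A common variant of $\mathbf{Sparsify}$ tosses one coin for each edge. It is analyzed using
the matrix Chernoff bound in~\cite{notes}, where the argument is credited to Harvey.
Lemma~\ref{update} handles this variant too, and even (\ref{mono}) is not needed.

\begin{thm}
Let $0<\epsilon\le1$ and $\mu>0$. Form $H$ by keeping each edge $e$ independently with
probability $\pi_e=\min(1,\mu w_eR_e)$, and giving it weight $w_e/\pi_e$ if it is kept. Then
$H$ has at most $\mu(n-1)$ edges in expectation, and (\ref{approx}) fails with probability
at most $2(n-1)\exp(-\mu\epsilon^2/3)$.
\end{thm}
\begin{proof}
The expected number of edges is $\sum_e\pi_e\le\mu d$, by (\ref{iso}). Let $\xi_e$ be the
indicator that $e$ is kept, and put $u_e=\sqrt{\mu/\pi_e}\,v_e$ and
$A=\sum_e\xi_eu_eu_e^T$. The matrix (\ref{normalized}) is $A/\mu$, and
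$\sum_e\pi_eu_eu_e^T=\mu I$.

The matrix $A_e=A+(1-\xi_e)u_eu_e^T$ is independent of $\xi_e$ and equals $A$ when
$\xi_e=1$. For $t\ge0$ we have
\[ u_e^T\exp(tA_e)u_e\le\ee^t\,u_e^T\exp(tA)u_e.\]
This is trivial if $\xi_e=1$. If $\xi_e=0$, then $\pi_e<1$, so $\|u_e\|=1$ and
Lemma~\ref{update} applies. Thus $F(t)=\E\Tr\exp(tA)$ satisfies
\[ F'(t)=\sum_e\E\,\xi_e\,u_e^T\exp(tA)u_e=\sum_e\pi_e\,\E\,u_e^T\exp(tA_e)u_e
\le\ee^t\sum_e\pi_e\,\E\,u_e^T\exp(tA)u_e=\mu\,\ee^tF(t).\]
For $t\le0$ the inequalities are reversed. This yields (\ref{mgf}) as in
Lemma~\ref{poisson}, and the tail bounds follow as in the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
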